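\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf EFFECT OF MAGNETIC FIELD GEOMETRY ON THE MASS AND RADIUS OF STRANGE STARS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, in general relativity and to second order in the field, the shift of the mass-radius curve of a strange star caused by a magnetic field of arbitrary geometry. We prove that every axisymmetric poloidal field whose current has one sign raises the maximum mass and makes a star of given mass less compact. For massless quarks every toroidal field does the opposite. For tangled fields we obtain results that hold at any strength, Landau levels included.
\end{abstract}
\maketitle

The surface fields of magnetars reach about $10^{15}$ G, and dynamo action at birth may leave still stronger fields in the interior \cite{dun}. The virial theorem allows interior values up to about $10^{18}$ G. The geometry of the interior field is not observed, so one would like to know its effect on the star without assuming a particular configuration.

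If three-flavour quark matter is the ground state of strong interactions \cite{wit,far}, such a star may be a self-bound strange star. Chakrabarty and Sahu \cite{cs} put the Landau-quantized bag model pressure into the spherical structure equations. They found that a field of $10^{18}$ G lowers the limiting mass and radius, and concluded that the star becomes more compact. Later spherical models gave both smaller \cite{per} and larger \cite{lop} masses, depending on how the magnetic stress was treated.

Consistent Einstein-Maxwell models have since been computed for chosen poloidal \cite{boc,car} and toroidal \cite{kiu} fields, also for quark stars \cite{cha,sol,kay}. They show that Landau quantization matters little compared with the Maxwell stress \cite{cha}, and that the poloidal fields tried raise the maximum mass of a quark star \cite{cha,kay}. The perturbation equations at second order in the field are also known \cite{kon,iok,yos}, and for neutron stars they agree with the full solutions up to polar fields of a few times $10^{16}$ G \cite{cha2}. These works obtain the change of structure numerically, one field and one equation of state at a time.

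Here we obtain the second-order change for all fields at once, as an explicit integral, and we prove its sign for whole classes of fields. We use the zero-frequency radial displacement, a classical tool of stability theory \cite{chan,btm} which has recently been applied to stars with nonzero surface density \cite{hao}. To our knowledge the response formula (\ref{main}), the shear inequality (\ref{shear}), the field inequality (\ref{pol}) and the sign rules that follow from them are new.

We set $G=c=1$, use Gaussian units, and write $H$ for the magnetic field and $B$ for the bag pressure. At zero field let the energy density $\varepsilon(p)$ be smooth for $p\ge0$, with $\varepsilon(0)=\varepsilon_s>0$. Put $W=\varepsilon+p$ and $c_s^2=dp/d\varepsilon$, and let $\mu$ be the quark chemical potential. We assume
\begin{equation}
0<c_s^2\le\frac13,\qquad
0\le\kappa\equiv\frac{d\ln c_s^2}{d\ln\mu}=W\frac{d\ln c_s^2}{dp}\le\frac12 .
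\label{eos}
\end{equation}
For massless quarks $\varepsilon=3p+4B$, so $c_s^2=1/3$ and $\kappa=0$. The usual form $p=a\mu^4-b\mu^2-B$ \cite{alf}, which includes the strange quark mass $m_s$ and interactions, has
\[
c_s^2=\frac{2-t}{6-t},\qquad \kappa=\frac{8t}{(2-t)(6-t)},\qquad t=\frac{b}{a\mu^2}.
\]
It satisfies (\ref{eos}) for $0\le t\le1/2$. For free quarks $t=m_s^2/\mu^2$, which is about $1/4$ at the surface when $m_s=150$ MeV.

In a field, the Landau-level thermodynamic potential $\Omega(\mu_i,H)$ of ref.~\cite{cs} gives the following total energy density and stresses along and across the field \cite{cha}:
\begin{align}
\varepsilon_T&=\Omega+\sum_i\mu_in_i+B+\frac{H^2}{8\pi},\qquad
p_\parallel=-\Omega-B-\frac{H^2}{8\pi},\nonumber\\
p_\perp&=p_\parallel+(1-\chi)\frac{H^2}{4\pi},\qquad
\chi=-\frac{4\pi}{H}\frac{\partial\Omega}{\partial H}.
\end{align}
As in ref.~\cite{cs}, vacuum polarization is omitted. If all particles are massless, $\Omega(z\mu_i,z^2H)=z^4\Omega(\mu_i,H)$. Euler's relation then gives the familiar trace identity of scale-invariant matter,
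\begin{equation}
\varepsilon_T-p_\parallel-2p_\perp=4B ,
\label{trace}
\end{equation}
at every field strength. We first keep only the Maxwell stress, with any equation of state obeying (\ref{eos}), and return to the Landau levels afterwards.

The unmagnetized star has the metric
\[
ds^2=-e^{2\Phi}dt^2+e^{2\lambda}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad e^{-2\lambda}=1-2m/r .
\]
A dot will denote $r\,d/dr$. Define
\[
w=\dot\Phi,\qquad q=4\pi r^2e^{2\lambda}p,\qquad A=4\pi r^2e^{2\lambda}W,\qquad k=e^{-\lambda}(1-w).
\]
The structure equations are $\dot m=4\pi r^3\varepsilon$, $\dot p=-Ww$ and $w=e^{2\lambda}m/r+q$. They imply
\begin{equation}
\dot\Phi+\dot\lambda=A,\qquad
\dot W=-(1+c_s^{-2})wW,\qquad
\dot w=A(1+w)+2q-w-2w^2 .
\label{bg}
\end{equation}
The density decreases outward, so $3w\ge A+2q$. Also $p\le\varepsilon/3$, so
\begin{equation}
A\ge4q,\qquad w\ge2q,\qquad A\le3w .
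\label{ineq}
\end{equation}
The mass $M$ and radius $R$ are smooth functions of the central pressure $p_c$, and a prime will denote $d/dp_c$. Let $p_*$ be the first zero of $M'$, at which the mass has its maximum. We consider the stable branch $0<p_c\le p_*$. A subscript $R$ marks a surface value; thus $1/w_R=R/M-2$.

Now add a static field of any shape. Its currents flow inside the star or on its surface, and outside it is a vacuum field decaying at least as $r^{-3}$. As in refs.~\cite{kon,iok,yos}, we consider equilibria that depend differentiably on the squared field amplitude, and we work to order $H^2$. With $\langle\cdot\rangle$ the average over a sphere, put
\begin{equation}
U=\frac{\langle H^2\rangle}{8\pi},\qquad
\Delta=\frac{\langle 2H_r^2-H_\theta^2-H_\varphi^2\rangle}{8\pi}.
\end{equation}
The averaged Maxwell tensor has energy density $U$, radial pressure $\Pi=(U-2\Delta)/3$ and tangential pressure $\Pi+\Delta$.

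The magnetized star is not spherical, and we define its radius by writing its surface area as $4\pi R^2$. The linearized field equations, equation of state and junction conditions are linear and rotationally covariant. Averaging a perturbation over all rotations therefore gives a spherical solution, whose source is the averaged Maxwell tensor. The first-order changes $\delta M$ and $\delta R$ are rotation-invariant linear functionals of the perturbation, so the averaging does not alter them. Hence they follow exactly from the linearized equations of an anisotropic sphere \cite{bow}.

Let $m_1$ and $p_1$ be the changes, at fixed $r$, of the enclosed mass and the total radial pressure. The total energy density changes by $(p_1-\Pi)/c_s^2+U=p_1/c_s^2+S$, where
\[
c_s^2S=\tfrac23\Delta-(\tfrac13-c_s^2)U .
\]
Inside the star we then have
\begin{align}
\dot m_1&=4\pi r^3\,(p_1/c_s^2+S),\nonumber\\
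\dot p_1&=-\big[(1+c_s^{-2})w+A\big]p_1-W(1+2w)e^{2\lambda}\frac{m_1}{r}-wS+2\Delta .
\label{lin}
\end{align}

Differentiating the unmagnetized star with respect to $p_c$ gives a regular solution of (\ref{lin}) with no source. We use it to define functions $\zeta$, $\nu$ and $\sigma$:
\begin{equation}
\frac{\partial m}{\partial p_c}=4\pi r^3W\zeta,\qquad
\frac{\partial p}{\partial p_c}=W(c_s^2\nu-w\zeta),\qquad
\sigma=3\zeta-\nu .
\label{def}
\end{equation}
Here $\zeta$ is the fractional inward displacement of a mass shell, $\nu$ is its compression, and $\sigma$ is its shear. At the centre $\nu=3\zeta=1/(c_s^2W)$ and $\sigma=0$. Substituting (\ref{def}) into (\ref{lin}), and using (\ref{bg}) and $d\ln c_s^2/d\ln r=-\kappa w$, we get
\begin{align}
\dot\zeta&=w\zeta-\sigma,\label{zeta}\\
\dot\nu&=(w/c_s^2-A+\kappa w)\,\nu-(4w+w^2-2q)\,\zeta/c_s^2,\label{nu}\\
\dot\sigma&=(w/c_s^2-A+\kappa w-3)\,\sigma+\big[(w+w^2-2q)/c_s^2+3A+3(1-\kappa)w\big]\zeta .
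\label{sig}
\end{align}
Differentiating $p(R)=0$ and $M=m(R)$ gives
\begin{equation}
\frac{w_RR'}{R}=(c_s^2\nu-w\zeta)_R,\qquad
w_RM'=4\pi R^3\varepsilon_s\,(c_s^2\nu)_R .
\label{surf}
\end{equation}

We claim that on the whole stable branch, for $0<r\le R$,
\begin{equation}
\nu\ge0,\qquad \zeta\ge\zeta_R>0,\qquad \sigma>\tfrac32\,w\zeta .
\label{shear}
\end{equation}
Equation (\ref{zeta}) says that the dot derivative of $r^3e^{-\Phi}\zeta$ is $r^3e^{-\Phi}\nu$. So $\zeta>0$ as long as $\nu\ge0$. As $p_c\to0$ we have $R\to0$, so for small $p_c$ the function $\nu$ is positive on $[0,R]$. Consider the smallest $p_c$ for which $\nu$ has a zero in $[0,R]$. For this star $\nu\ge0$ and $\zeta>0$, and (\ref{nu}) and (\ref{ineq}) give $\dot\nu<0$ at the zero. The zero must therefore be at $r=R$, and then $M'=0$ by (\ref{surf}). This proves that $\nu\ge0$ and $\zeta>0$ up to $p_c=p_*$.

Next put $\tau=\sigma-\frac32w\zeta$. From (\ref{bg}), (\ref{zeta}) and (\ref{sig}),
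\begin{align}
\dot\tau&=\big(w/c_s^2-A+\kappa w+\tfrac32w-3\big)\tau+F\zeta,\label{tau}\\
F&=\big(w-2q+\tfrac52w^2\big)/c_s^2+\tfrac32A-3Aw-3q-3\kappa w+\big(\tfrac32\kappa+\tfrac{15}4\big)w^2 .\nonumber
\end{align}
By (\ref{eos}) and (\ref{ineq}),
\[
F\ge\tfrac32w+\tfrac32A-9q+\tfrac94w^2\ge\tfrac94w^2>0 .
\]
The integrating factor of (\ref{tau}) is positive and behaves as $r^3$ at the centre, so $\tau>0$. Then $\dot\zeta<0$ by (\ref{zeta}), which completes the proof of (\ref{shear}).

We now solve (\ref{lin}) by means of the weighted Wronskian
\[
J=e^{\Phi+\lambda}\big[m_1(c_s^2\nu-w\zeta)-4\pi r^3\zeta\,p_1\big],\qquad J(0)=0 .
\]
By (\ref{bg}), the terms containing $m_1$ and $p_1$ cancel in $\dot J$. What remains is
\begin{equation}
\dot J=4\pi r^3e^{\Phi+\lambda}\big(c_s^2S\nu-2\Delta\zeta\big)
=-4\pi r^3e^{\Phi+\lambda}\Big[\tfrac23\sigma\Delta+(\tfrac13-c_s^2)\nu U\Big].
\label{J}
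\end{equation}
The enclosed mass and the total radial pressure are continuous across the displaced surface, even if it carries a current. Just inside the surface we therefore have
\[
m_1=\delta M-E_{\rm ext}-4\pi R^2\varepsilon_s\,\delta R,\qquad
p_1=\varepsilon_sw_R\,\delta R/R+\Pi(R^+),
\]
where $E_{\rm ext}=\int_R^\infty4\pi r^2U\,dr$ is the exterior field energy. Since $\Phi+\lambda=0$ at the surface, (\ref{surf}) gives
\begin{equation}
J(R)=\frac{w_R}{R}\big[R'(\delta M-E_{\rm ext})-M'\delta R\big]-4\pi R^3\zeta_R\,\Pi(R^+).
\label{JR}
\end{equation}
Outside the star the Maxwell tensor is conserved, so $\dot\Pi=-(U+\Pi)w+2\Delta$. The dot derivative of $e^\Phi r^3\Pi$ is then $r^3kU$, and
\begin{equation}
-4\pi R^3\,\Pi(R^+)=e^{\lambda_R}\int_R^\infty4\pi r^2kU\,dr .
\label{vir}
\end{equation}
Combining (\ref{surf}) and (\ref{J})--(\ref{vir}), and using $w_R+e^{\lambda_R}k_R=1$, we obtain our basic formula.

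{\it Result 1. For a field of any geometry, with $dV=4\pi r^2e^{\Phi+\lambda}dr$,}
\begin{equation}
Q\equiv\frac{w_R}{R}\,(M'\delta R-R'\delta M)
=\int_0^R\Big[\tfrac23\sigma\Delta+(\tfrac13-c_s^2)\nu U\Big]dV+\int_R^\infty KU\,dV ,
\label{main}
\end{equation}
{\it where}
\[
K(r)=\Big[\tfrac13\sigma+(\tfrac13-c_s^2)\nu\Big]_R+\zeta_Re^{\lambda_R}\big[k(r)-k_R\big].
\]
{\it The weights $\sigma$ and $K$ are positive, and $(\frac13-c_s^2)\nu\ge0$.}

The signs follow from (\ref{shear}) and the fact that $k=(1-3M/r)(1-2M/r)^{-1/2}$ increases with $r$ outside the star.

The quantity $Q$ controls both observables. For $p_c<p_*$ we can compare stars of equal mass by setting $\delta M=0$. At $p_c=p_*$ we have $M'=0$, $\nu_R=0$ and $R'=-R\zeta_R$. The displacement of the maximum along the sequence affects its height only at higher order, so there $\delta M$ is the change of the maximum mass. Thus
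\begin{equation}
\delta R\big|_M=\frac{R\,Q}{w_RM'},\qquad
\delta M_{\max}=\frac{Q}{w_R\zeta_R}\bigg|_{p_c=p_*}.
\label{obs}
\end{equation}
The second relation holds whether the flux, the dipole moment or the central field is kept fixed along the sequence. The only term of (\ref{main}) that can be negative is the one containing $\Delta$. Hence, to this order, a field can make a strange star more compact only if $\langle H_\theta^2+H_\varphi^2\rangle>2\langle H_r^2\rangle$ somewhere inside it.

Consider first a toroidal field. By this we mean any nonzero field confined to the star with $H_r=0$, axisymmetric or not. Then $\Delta=-U$. Since $\nu\le3\zeta$, (\ref{shear}) and (\ref{main}) give
\[
Q\le-\int_0^R\zeta\,\big[w-(1-3c_s^2)\big]U\,dV .
\]

{\it Result 2. For massless quarks, every toroidal field reduces the radius at fixed mass and lowers the maximum mass, with}
\begin{equation}
\delta M_{\max}\le-\Big(\frac RM-2\Big)\int_0^RwU\,dV<0 .
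\label{tor}
\end{equation}
{\it For any equation of state obeying (\ref{eos}), both signs persist if the field lies in the region $w>1-3c_s^2$.}

Some such condition is needed when $c_s^2<1/3$, because $\sigma$ vanishes at the centre and $\nu$ does not. For $t\le1/4$ the threshold $1-3c_s^2=2t/(6-t)$ is below $0.09$, whereas $w_R\simeq0.6$ for the heaviest star.

We turn to axisymmetric poloidal fields, for which the sign of $\Delta$ is not evident. In terms of the flux function $\psi$,
\[
H_r=\frac{\partial_\theta\psi}{r^2\sin\theta},\qquad
H_\theta=-\frac{e^{-\lambda}\partial_r\psi}{r\sin\theta}.
\]
Amp\`ere's law reads
\begin{equation}
e^{-\Phi-\lambda}\partial_r\big(e^{\Phi-\lambda}\partial_r\psi\big)
+\frac{\sin\theta}{r^2}\,\partial_\theta\Big(\frac{\partial_\theta\psi}{\sin\theta}\Big)=-4\pi j_\varphi ,
\label{amp}
\end{equation}
with $\psi=0$ on the axis and at infinity. Suppose that $j_\varphi\ge0$, with a bounded volume part and possibly a surface part. This covers the equilibrium currents $j^\varphi=Wf(\psi)$ of ref.~\cite{boc} for every bounded function $f$ of fixed sign. We shall prove that on every sphere inside the star
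\begin{equation}
\langle H_\theta^2\rangle\le2\langle H_r^2\rangle,\qquad\hbox{that is,}\quad\Delta\ge0 .
\label{pol}
\end{equation}
The constant 2 cannot be lowered, since it is approached at the centre, where the field is locally uniform.

The only property of the metric that we need is $|k|\le1$. The upper bound is clear, and the lower bound is Buchdahl's inequality \cite{buc}. To recall its proof, put $\eta=\int_0^rre^\lambda dr$. The structure equations give
\[
\frac{d^2e^\Phi}{d\eta^2}=\frac{e^\Phi}{r}\frac{d}{dr}\Big(\frac{m}{r^3}\Big)\le0 ,
\]
so $e^\Phi\ge\eta\,de^\Phi/d\eta=\eta\,e^{\Phi-\lambda}w/r^2$. Because $m/r^3$ decreases, $\eta\ge r^2/(1+e^{-\lambda})$. Together these give $k\ge-1$.

Expand $\psi=\sum_{l\ge1}a_l(r)Y_l(\theta)$, where the $Y_l\propto\sin\theta\,P_l^1(\cos\theta)$ are orthonormal for the measure $d\theta/\sin\theta$. With $L=l(l+1)$ and $D=e^{-\lambda}r\,d/dr$,
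\begin{equation}
16\pi r^4\Delta=\sum_lT_l,\qquad T_l=2La_l^2-(Da_l)^2 .
\label{sum}
\end{equation}
The source-free radial equation is $D^2a-kDa=La$. Write $Da/a=z_l^+$ for its solution regular at the centre, and $Da/a=-z_l^-$ for its solution decaying at infinity. The ratios $x_l^\pm=z_l^\pm/(l+1)$ obey
\begin{equation}
\pm Dx=l(1-x^2)-x^2\pm kx .
\label{ric}
\end{equation}
Here $x_l^+$ runs outward from the value 1 at the centre, and $x_l^-$ runs inward from the value $l/(l+1)$ at infinity.

The right side of (\ref{ric}) is negative for $x>1$. For $0<x<1/2$ it is at least $(1-2x)(1+x)>0$. So both solutions stay in $[1/2,1]$. Moreover,
\[
\pm D(x_l-x_1)=(l-1)(1-x_l^2)-\big[2(x_l+x_1)\mp k\big](x_l-x_1),
\]
and the bracket is positive. A negative value of $x_l-x_1$ would grow more negative towards the starting point, where the difference is nonnegative. Therefore
\begin{equation}
\tfrac12\le x_1^\pm\le x_l^\pm\le1 .
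\label{order}
\end{equation}

Fix a radius $r_0<R$. Split $\psi=\psi^{\rm out}+\psi^{\rm in}$ according to whether the current flows outside or inside $r_0$. Let $\alpha_l$ and $\beta_l$ be the coefficients of these two parts at $r_0$. There
\[
a_l=\alpha_l+\beta_l,\qquad Da_l=z_l^+\alpha_l-z_l^-\beta_l .
\]
In $r>r_0$, subtract from $\psi^{\rm out}$ the decaying source-free solution that has the same values at $r_0$. The difference vanishes on the sphere, on the axis and at infinity, and it has a nonnegative source in (\ref{amp}). By the maximum principle it is nonnegative, and so is its outward derivative at $r_0$. The same argument applies to $\psi^{\rm in}$ in $r<r_0$, with the regular solution and the inward derivative. This is the classical sweeping of a source onto a sphere, and it gives
\[
\sum_l(z_l^++z_l^-)\alpha_lY_l\ge0,\qquad \sum_l(z_l^++z_l^-)\beta_lY_l\ge0 .
\]
Integrating the product of these two functions, we find
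\begin{equation}
\sum_l(z_l^++z_l^-)^2\alpha_l\beta_l\ge0 .
\label{sweep}
\end{equation}

It remains to bound $T_l$ below by a multiple of the $l$-th term of (\ref{sweep}), with a positive factor independent of $l$. Define acute angles by
\[
\cos\gamma_l=\sqrt{\frac{l+1}{2l}},\qquad
\cos\phi_l^\pm=\frac{z_l^\pm}{\sqrt{2L}}=x_l^\pm\cos\gamma_l ,
\]
and put $\phi=\max(\phi_1^+,\phi_1^-)$. By (\ref{order}), $\phi\le\pi/3$. Also
\[
\cos(\gamma_l+\phi_1^\pm)\le\cos\gamma_l\cos\phi_1^\pm\le\cos\phi_l^\pm\le\cos\gamma_l ,
\]
so $\gamma_l\le\phi_l^\pm\le\gamma_l+\phi$. Since $\gamma_l\ge\pi/6$ for $l\ge2$, we have, for every $l\ge1$,
\begin{equation}
|\phi_l^+-\phi_l^-|\le\phi\le\phi_l^++\phi_l^- .
\label{ang}
\end{equation}
Set $C=1/(1+\cos\phi)$, $g_l=1+\cos\phi_l^+\cos\phi_l^-$ and $h_l=\sin\phi_l^+\sin\phi_l^-$. Then $(z_l^++z_l^-)^2=2L(g_l^2-h_l^2)$, and
\begin{align*}
&T_l-2C(z_l^++z_l^-)^2\alpha_l\beta_l\\
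&\qquad=2L\Big\{\alpha_l^2\sin^2\phi_l^++\beta_l^2\sin^2\phi_l^-+2\big[g_l-C(g_l^2-h_l^2)\big]\alpha_l\beta_l\Big\}.
\end{align*}
Inequality (\ref{ang}) states that $g_l-h_l\le1/C\le g_l+h_l$. This implies $|g_l-C(g_l^2-h_l^2)|\le h_l$, so the expression in braces is nonnegative. Summing over $l$ and using (\ref{sum}) and (\ref{sweep}) proves (\ref{pol}).

If the current is not identically zero, the maximum principle gives $\psi>0$ off the axis, so $E_{\rm ext}>0$. No term of (\ref{main}) is negative, and the exterior term is positive. At the maximum mass $\sigma_R=3\zeta_R$, so $K\ge\zeta_R$. With (\ref{shear}) and (\ref{obs}) we reach the following conclusion.

{\it Result 3. For any equation of state obeying (\ref{eos}), every nonzero axisymmetric poloidal field whose current has one sign increases the radius at fixed mass and raises the maximum mass, with}
\begin{equation}
\delta M_{\max}\ge\Big(\frac RM-2\Big)\Big[E_{\rm ext}+\int_0^Rw\Delta\,dV\Big]>0 .
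\label{up}
\end{equation}

One can also bound the increase by the dipole moment ${\cal M}$ alone. The exterior term of (\ref{main}) contributes $E_{\rm ext}-4\pi R^3\Pi(R^+)/w_R$ to $\delta M_{\max}$. Different multipoles contribute separately and positively, so we may keep only the dipole. Its flux function is \cite{kon}
\[
\psi=\frac{{\cal M}f_1}{r}\sin^2\theta,\qquad
f_1=-\frac{3}{y^3}\Big[\ln(1-y)+y+\frac{y^2}{2}\Big],\qquad y=\frac{2M}{r},
\]
and $\partial_r\psi=-{\cal M}f_2r^{-2}\sin^2\theta$ with $f_2=3/(1-y)-2f_1$. Evaluating these functions at $r=R$, we have
\[
E_{\rm ext}=\frac{{\cal M}^2}{3R^3}(1-y)f_1f_2,\qquad
-4\pi R^3\Pi(R^+)=\frac{{\cal M}^2}{3R^3}\big[2f_1^2-(1-y)f_2^2\big].
\]
For massless quarks the heaviest star has $M/R\simeq0.27$ \cite{wit}. Then $f_1\simeq1.73$, $f_2\simeq3.06$ and $w_R\simeq0.587$, which gives
\begin{equation}
\delta M_{\max}>1.7\,{\cal M}^2/R^3
\end{equation}
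for every current distribution of one sign. For ${\cal M}=10^{35}$ G cm$^3$ and $R=11.1$ km, the right side is about $0.007M_\odot$. In a mixed axisymmetric field, the poloidal and toroidal contributions to (\ref{main}) simply add.

We now restore the Landau levels, for massless particles. By (\ref{trace}) the mean pressure and the total energy density still obey the zero-field relation. The only change inside the star is that the anisotropy becomes
\begin{equation}
\Delta=\big\langle(1-\chi)(2H_r^2-H_\theta^2-H_\varphi^2)\big\rangle/8\pi .
\label{chi}
\end{equation}
To first order in the stress, (\ref{main}) holds with this $\Delta$. In particular, a toroidal field keeps the signs found in Result 2 whenever $\chi<1$.

The restriction to weak fields can be removed for a field that is tangled on small scales, confined to the star and statistically spherical. This is the setting of the chaotic field approximation \cite{lop}, except that we allow the tangle to be anisotropic. The averaged stress tensor is spherical, with radial pressure $p_r$, tangential pressure $p_r+\Delta$ and, exactly,
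\begin{equation}
\varepsilon_T=3p_r+2\Delta+4B .
\label{exact}
\end{equation}
We assume a regular centre, a continuous $\Delta$ with $\Delta(0)=0$, and $p_r>0$ inside the star with $p_r(R)=0$. A subscript 0 will denote the unmagnetized sequence.

{\it Result 4. For massless quarks and a tangled field of any strength and radial profile, the mass-radius curve is exactly the unmagnetized one if $\Delta=0$. If $\Delta\le0$ and the central pressure satisfies $p_c\le p_*$, then $M\le M_0(p_c)$, and $R$ is at most the radius of the stable unmagnetized star of mass $M$.}

The first statement is immediate from (\ref{exact}). For the second, we compare the star at each radius with the unmagnetized star that encloses the same mass there. Define its central pressure $s(r)$ by $m_0(r,s(r))=m(r)$, with $s(0)=p_c$. This can be done locally because $\partial_s(m_0/r^3)=4\pi W\zeta>0$. Put $d=p_r-p_0(r,s(r))$, and evaluate $W,A,w,\zeta,\nu,\sigma$ on the comparison star.

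The magnetized star obeys $\dot m=4\pi r^3\varepsilon_T$ and $\dot p_r=-(\varepsilon_T+p_r)w_T+2\Delta$, where $w_T=w+4\pi r^2e^{2\lambda}d$. With (\ref{def}) and (\ref{exact}), these equations become
\begin{align}
W\zeta\,\dot s&=3d+2\Delta,\nonumber\\
\dot d&=-\Big[\frac\nu\zeta+A+4w_T-3w+8\pi r^2e^{2\lambda}\Delta\Big]d+\frac{2\sigma}{3\zeta}\,\Delta .
\end{align}
The bracket is continuous and tends to 3 at the centre, where $d=0$. Since $\sigma/\zeta\ge0$ and $\Delta\le0$, variation of constants gives $d\le0$, and hence $\dot s\le0$. The comparison star thus remains on the stable branch, and $p_0\ge p_r>0$ keeps $r$ inside it. The construction therefore continues to $r=R$, where
\[
M=m_0(R,s(R))\le M_0(s(R))\le M_0(p_c).
\]
Let $s_M\le s(R)$ be the central pressure of the stable unmagnetized star of mass $M$. Extend $m_0(r,s)$ by the value $M_0(s)$ outside each star. It is then nondecreasing in $s$ on the stable branch, so
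\[
m_0(R_0(s_M),s(R))\ge M=m_0(R,s(R)).
\]
As $m_0(r,s(R))$ is strictly increasing for $r\le R$, we obtain $R\le R_0(s_M)$. This proves Result 4. The results are collected in Table~\ref{tab}.

\begin{table}[h]
\caption{Effect of the field on the mass and on the radius at fixed mass. The first four rows refer to the maximum mass. The last row refers to the mass at fixed central pressure $p_c\le p_*$. The last two rows include Landau quantization.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Field & Quark matter & Mass and radius & Validity\\
\hline
Poloidal, current of one sign & eq.~(\ref{eos}) & increase & order $H^2$\\
Toroidal & massless & decrease & order $H^2$\\
Toroidal, where $w>1-3c_s^2$ & eq.~(\ref{eos}) & decrease & order $H^2$\\
Tangled, $\Delta=0$ & massless & unchanged & any strength\\
Tangled, $\Delta\le0$ & massless & do not increase & any strength\\
\end{tabular}
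\end{ruledtabular}
\end{table}

For ordered fields our results are limited to order $H^2$. They do not cover strongly deformed stars, such as the neutron star models of ref.~\cite{kiu}, in which a very strong toroidal field raises the maximum mass. We have also neglected rotation and a crust. The statements apply to any equilibrium of the kind described, but they do not assert its existence or its magnetohydrodynamic stability.

To conclude, whether a magnetic field makes a strange star more compact is decided by the direction of the field, through the formula (\ref{main}). The smaller mass and radius reported in ref.~\cite{cs} are not a general consequence of magnetization. For massless quarks, Landau quantization in an isotropically tangled field has no effect at all on the mass-radius curve, while every weak toroidal field does reduce both quantities. Every weak poloidal field generated by a current of one sign increases them, also for massive strange quarks. The rise of the maximum mass seen numerically for particular currents is thus a property of this whole class of fields.

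\end{document}
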